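# Hyperbolic Coxeter groups with Poincaré duality have dimension at most 25

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gromov hyperbolic Coxeter group which is a virtual Poincaré duality group has dimension at most 25. The previous bound, due to Januszkiewicz and Świątkowski, was 61. In particular, Vinberg's bound 29 for compact Coxeter polytopes in Lobachevsky space holds without any assumption of constant curvature. The proof rests on an estimate for the number of short links in the nerve (Basic Theorem 3.3.2). As an application, we bound the dimension of negatively curved manifolds and of strictly convex projective domains on which a Coxeter group acts properly and cocompactly.

## 0. Introduction

All Coxeter groups below are finitely generated, and a group is called hyperbolic if it is hyperbolic in the sense of Gromov.

Vinberg [V] proved that compact Coxeter polytopes in $\mathbb H^n$ exist only for $n\le 29$. Their reflection groups are hyperbolic, and they are virtual Poincaré duality groups of dimension $n$. There are other Coxeter groups with these two properties. Lee and Marquis [LM] found examples in dimensions $4,\dots,8$ which are not lattices in the isometry group of $\mathbb H^n$.

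Januszkiewicz and Świątkowski [JS] proved that $n\le 61$ for the whole class. To our knowledge this bound has not been improved. The proof of the sharper bound 29 uses the fact that the Gram matrix of a polytope has only one negative eigenvalue, which can fail for a hyperbolic Coxeter group. Nikulin [N2, Sect. 4.3] pointed out that this fact is needed only for non-crystallographic diagrams. This leaves the question whether Vinberg's bound is true for the whole class. We show that it is, with a smaller constant.

**Theorem 0.1.** *Let $W$ be a hyperbolic Coxeter group which is a virtual Poincaré duality group of dimension $n$. Then $n\le 25$.*

This has the following geometric form.

**Theorem 0.1′.** *Let $W$ be a Coxeter group. Then $n\le 25$ in each of the cases (i), (ii), (iii) below.*

*(i) $W$ is hyperbolic and its boundary is homeomorphic to $S^{n-1}$.*

*(ii) $W$ acts properly, cocompactly and isometrically on a complete simply connected Riemannian $n$-manifold of negative curvature.*

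*(iii) $W$ acts properly and cocompactly, by projective transformations, on a strictly convex open subset of $\mathbb{RP}^n$ which is bounded in an affine chart.*

Both theorems are proved in Sect. 4.2.

For polytopes in $\mathbb H^n$ itself, Kolpakov [K] has recently obtained the bound 17 from metric estimates and linear programming certificates. Those estimates use the geometry of $\mathbb H^n$. We use only the Coxeter diagram. We do not determine the largest possible dimension, which lies between 8 and 25 (see Sect. 5).

The outline of the proof is that of [V] and [JS]. By Nikulin's inequality [N1], a triangulated sphere of large dimension has many faces of codimension two whose link is a triangle or a quadrangle. Following Vinberg, one bounds their number by putting weights on their corners. The new point is that we do not estimate the weights in one chamber at a time. Apart from one exceptional configuration, every large contribution comes from an edge labelled 5. Such an edge forces very small components in the diagrams of several neighbouring chambers, and their unused weight covers the excess.

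## 1. Diagrams and nerves

### 1.1. Reminder on Coxeter diagrams

We refer to [D2] for the facts in this subsection.

Let $(W,S)$ be a Coxeter system. Its diagram has the set of nodes $S$. Two nodes $s,t$ are *joined* by an edge labelled $m(s,t)$ if $m(s,t)\ge3$. An edge labelled $m$ is an *$m$-edge*, and a $3$-edge is *simple*. We identify subsets of $S$ with induced subdiagrams, and write $T+s$ and $T-s$ for $T\cup\{s\}$ and $T\setminus\{s\}$. The *order* of a diagram is its number of nodes. The symbol $[m_1,\dots,m_k]$ denotes a path with these labels.

A *leaf* is a node of degree 1, and a *branch node* is a node of degree at least 3. A diagram is *branched* if it has a branch node. If a tree has one branch node, its *arms* are the components left after removing that node.

A subset of $S$ is *elliptic* if it generates a finite group. A connected elliptic diagram will be called *large* if it has at least 7 nodes, and *small* otherwise. The classification of finite Coxeter groups gives the following.

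**(E1)** An elliptic diagram is a forest. A branched component has type $D$ or $E$. Thus it has only simple edges, one branch node and three arms, and at most one arm has more than two nodes.

**(E2)** A connected elliptic diagram with a 5-edge is $I_2(5)=[5]$, $H_3=[5,3]$ or $H_4=[5,3,3]$. Neither $H_4$ nor $F_4=[3,4,3]$ lies in a bigger connected elliptic diagram.

**(E3)** A large diagram has type $A_k$, $B_k$, $D_k$, $E_7$ or $E_8$. Its edges are simple, except for the 4-edge at one end of the path $B_k$.

In Sects. 1–3 we assume that $W$ is hyperbolic. By Moussong's theorem [M], this is equivalent to the following two conditions.

**(M1)** There is no connected affine subdiagram of order at least 3.

**(M2)** Any two non-elliptic subsets have a common node or are joined by an edge.

A *Lannér set* is a minimal non-elliptic subset. It is connected. By (M1) and Lannér's classification [La], it is one of the diagrams of Table 1.

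| Order | Trees | Cycles |
|---|---|---|
| 2 | $[\infty]$ | none |
| 3 | some paths | triangles with a non-simple edge |
| 4 | $[3,5,3]$, $[5,3,4]$, $[5,3,5]$; the star with labels $5,3,3$ | five cycles, each with a non-simple edge |
| 5 | $[5,3,3,3]$, $[5,3,3,4]$, $[5,3,3,5]$; the fork | the cycle with labels $4,3,3,3,3$ |

**Table 1.** Lannér sets. The fork is the diagram $D_5$ with the label 5 on the last edge of its long arm.

In particular, a Lannér tree of order at least 4 has a 5-edge.

### 1.2. Chambers and polygons

The *nerve* $\Delta$ is the simplicial complex of elliptic subsets of $S$. In Sects. 1–3 we also assume the following condition, for some $n\ge2$.

**(P)** Every maximal elliptic set has $n$ nodes, and the link of every elliptic set with $n-2$ nodes is a cycle.

An elliptic set with $n$ nodes is a *chamber*. An elliptic set $K$ with $n-2$ nodes is a *polygon*. It is a *triangle* or a *quadrangle* if its link has length 3 or 4. A *corner* of $K$ is a pair $(V,\{x,y\})$, where $V=K+x+y$ is a chamber. Thus any two nodes of a chamber define a corner of exactly one polygon. We denote the numbers of chambers, triangles and quadrangles by $f$, $t$ and $q$.

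A *marked chamber* is a pair $(V,x)$ with $x\in V$. By (P), the set $V-x$ lies in exactly one other chamber. The following notation is used throughout:

- $V'=V-x+x'$ is this chamber, and $x'$ is the node *opposite* to $x$;
- $Y$ is the component of $V$ containing $x$, and $Y'$ is the component of $V'$ containing $x'$;
- $N(V,x)$ consists of $x$, $x'$ and all nodes of $V$ joined to $x$ or $x'$.

The map $(V,x)\mapsto(V',x')$ is an involution, and $N(V,x)=N(V',x')$.

**Lemma 1.2.1.** *Let $(V,x)$ be a marked chamber.*

*(i) If $z\notin V$ and $V-x+z$ is elliptic, then $z=x'$.*

*(ii) Every Lannér set $L\subset V+x'$ contains $x$ and $x'$. Each edge of $L$ other than $xx'$ is an edge of $Y$ or of $Y'$.*

*Proof.* In (i), the set $V-x+z$ is a chamber containing $V-x$ and different from $V$. In (ii), the set $L$ lies neither in $V$ nor in $V'$, so it contains $x'$ and $x$. Since $L$ is connected, each component of $L-x-x'$ is joined to $x$ or to $x'$. ∎

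## 2. Weights and charges

### 2.1. Weights of corners. Triangles

**Definition 2.1.1.** A corner $(V,\{x,y\})$ is *near* if the distance between $x$ and $y$ in $V$ is at most 2, or if $x$ and $y$ lie in the same small component of $V$. The *weight* of a corner is

- 2, if $xy$ is the 5-edge of a component $H_4$ of $V$;
- 1, for every other near corner;
- 0, if the corner is not near.

**Lemma 2.1.2.** *The corners of a triangle have total weight at least 2.*

*Proof.* Let $x,y,z$ be the nodes of the link of the triangle $K$. The set $K+x+y+z$ has $n+1$ nodes, so it contains a Lannér set $L$. Removing any one of $x,y,z$ from $K+x+y+z$ gives a chamber. Hence $x,y,z\in L$.

If $L$ is a cycle, then $x,y,z$ cut it into three arcs of total length at most 5. Two of the arcs have length at most 2, and they give two near corners.

Suppose that $L$ is a branched tree and that $x,y,z$ lie on its three arms. If all three distances are 2, all corners are near. Otherwise $L$ is the fork, and we may assume that $x$ is the end of its long arm. Then $y,z$ are at distance 2, and $x,y$ lie in $L-z=H_4$. By (E2) we again have two near corners.

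In the remaining case $L$ is a tree, and one of the three nodes, say $y$, lies between the other two. The corners with nodes $\{x,y\}$ and $\{y,z\}$ are near, unless $L$ is a path of order 5 and the two distances are 1 and 3. In that case assume that $x$ is joined to $y$. If $xy$ is a 5-edge, then $L-z=H_4$, and the first corner has weight 2. If not, then $L-x=H_4$ by Table 1, and both corners are near. ∎

### 2.2. Far quadrangles

A quadrangle is *far* if none of its four corners is near. Every other quadrangle has total weight at least 1. We account for the far ones by charging marked chambers.

Let $K$ be a far quadrangle whose link is the cycle $x,y,x',y'$, and let $V=K+x+y$. Then $x'$ is opposite to $x$ in $V$. The sets $K+x+x'$ and $K+y+y'$ are not elliptic, since $\{x,x'\}$ and $\{y,y'\}$ are not edges of the link. Put $N=N(V,x)$. Since no corner is near,

$$y\notin N,\quad\text{and } y \text{ is not joined to any node of } N. \tag{2-2-1}$$

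Thus $N$ consists of $x$, $x'$ and their neighbours in $K$. It is the same for all four corners of $K$.

For every non-elliptic $T\subset S$, fix once and for all a Lannér set $\lambda(T)\subset T$, taking it unbranched if possible. We attach to $K$ a Lannér set $L\subset K+x+x'$ by the following rule.

**(R1)** If $N$ is not elliptic, then $L=\lambda(N)$.

**(R2)** If $N$ is elliptic, then $L$ is a Lannér subset of $K+x+x'$ of least order.

In case (R2), the set $L$ has a node outside $N$. By Table 1,

$$\text{in case (R2), } L \text{ is a tree of order}\ge4,\text{ or a 5-cycle in which } x,x' \text{ are joined.} \tag{2-2-2}$$

The same rule, applied to $y,y'$, gives a Lannér set $M\subset K+y+y'$.

**Lemma 2.2.1.** *After interchanging $x$ with $x'$ and $y$ with $y'$ if necessary, there are integers $r,s\ge0$ and a path*
$$x=p_0,\ p_1,\ \dots,\ p_d=y,\qquad d=r+s+1,$$
*in $V=K+x+y$ with the following properties.*

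*(i) $p_0,\dots,p_r\in L$ and $p_{r+1},\dots,p_d\in M$.*

*(ii) No $p_j$ with $j\ge2$ is joined to $x$ or $x'$.*

*(iii) The distance between $x$ and $y$ in $V$ is $d\ge3$, and their component is large.*

*Proof.* The sets $L$ and $M$ are connected. By (M2), there is a walk from $\{x,x'\}$ to $\{y,y'\}$ which runs first through nodes of $L$ and then through nodes of $M$. Take a shortest walk of this kind. It has no repeated node. Since $x,x'\notin M$ and $y,y'\notin L$, its interior nodes lie in $K$. Its minimality also gives (ii). Statement (iii) holds because $V$ is a forest and $K$ is far. ∎

**Definition 2.2.2.** For each far quadrangle, fix $L$, $M$, one path as in Lemma 2.2.1, and the numbers $r,s$. The quadrangle *charges* the marked chambers $(V,x)$ and $(V,y)$ with

$$1\text{ and }0\ \text{ if } r>s,\qquad \tfrac12\text{ and }\tfrac12\ \text{ if } r=s,\qquad 0\text{ and }1\ \text{ if } r<s .$$

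We disregard zero charges. We say that the charge on $(V,x)$ *comes from* $y$ and has *reach* $r$. Likewise, the charge on $(V,y)$ comes from $x$ and has reach $s$. The sum of all charges on $(V,x)$ is denoted by $c(V,x)$.

Every far quadrangle distributes the total charge 1. Together with Lemma 2.1.2, this gives

$$2t+q\ \le\ (\text{total weight of all corners})+\sum_{(V,x)}c(V,x). \tag{2-2-3}$$

Only nodes of large components are charged, and at most one charge on $(V,x)$ comes from a given node $y$. Since $r+s\ge2$, a charge has reach at least 1. Since $L$ contains $x'$ and has at most five nodes, the reach is at most 3.

A charge of reach 1 is called *short*. It equals $1/2$ and comes from a node at distance 3. All other charges are called *long*. If all charges on $(V,x)$ have reach at most $\rho$, and $\mu_j$ of them come from distance $j$, then

$$c(V,x)\le \mu_3+\dots+\mu_{2\rho}+\tfrac12\,\mu_{2\rho+1}. \tag{2-2-4}$$

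### 2.3. Surplus of small components

For a component $Y$ of a chamber $V$, let $\sigma(Y)$ be the total weight of the corners $(V,\{x,y\})$ with $x,y\in Y$. We define the *surplus* $g(V,x)$ by Table 2.

| Component $Y$ of $x$ | $A_1$ | $I_2(5)$ | $H_3$ | $H_4$ |
|---|---|---|---|---|
| $\sigma(Y)$ | $0$ | $1$ | $3$ | $7$ |
| $g(V,x)$ | $5/2$ | $2$ | $3/2$ | $3/4$ |

**Table 2.** The surplus. For all other components $g(V,x)=0$.

If $Y$ is small and has $k$ nodes, then

$$\sigma(Y)+\sum_{x\in Y}g(V,x)\le \tfrac52\,k. \tag{2-3-1}$$

For the four types of Table 2 this is an equality. For the other types it follows from $\binom k2\le \frac52k$ for $k\le6$.

## 3. Charges in a large component

In this section $Y$ is a large component of a chamber $V$, and $k$ is its order. A large path has $2k-3$ pairs of nodes at distance at most 2. A large branched component has $2k-2$ such pairs.

For $x\in Y$, put $u(x)=1$ if some component of $Y-x$ contains two nodes at distance 3 from $x$. Otherwise put $u(x)=1/2$. The value 1 occurs exactly when $x$ is at distance 2 from the branch node, or when $x$ is the one-node arm of $E_7$ or $E_8$. There are at most three such nodes. Hence

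$$\sigma(Y)+\sum_{x\in Y}u(x)\ \le\ (2k-2)+\frac{k+3}{2}\ =\ \frac52\,k-\frac12. \tag{3-1}$$

We shall compare $c(V,x)$ with $u(x)+g(V',x')$.

### 3.1. Short charges

**Lemma 3.1.1.** *Let $x\in Y$, and assume that all charges on $(V,x)$ are short.*

*(i) If they all come from one component of $Y-x$, then $c(V,x)\le u(x)$.*

*(ii) In any case, $c(V,x)\le u(x)+g(V',x')$.*

*Proof.* A component of $Y-x$ contains at most two nodes at distance 3 from $x$. This proves (i).

Now suppose that charges come from two components. Then $Y$ contains a path
$$a_3,\ a_2,\ a,\ x,\ b,\ b_2,\ b_3$$
such that charges come from $a_3$ and from $b_3$. By (E1), the node $x$ has degree 2 in $Y$, and only one component of $Y-x$ can contain the branch node. So $c(V,x)\le u(x)+1/2$. By Table 2 and (E2), it is enough to prove that $Y'$ is a single node or has a 5-edge.

By (E3), the edges $xa$, $aa_2$, $xb$, $bb_2$ are simple. Let $L$ be the Lannér set containing $x,x'$ which is attached to the quadrangle $V-x-a_3$. Then $a\in L$. Put $N=N(V,x)$. If $N$ is not elliptic, rule (R1) attaches the same set $L$ to the quadrangle $V-x-b_3$, so $b\in L$ too. By this and (2-2-2), the order of $L$ is at least 4. We consider three cases.

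*The case when $L$ is a tree.* Then $L$ has a 5-edge, and $Y$ has none. By Lemma 1.2.1, either $Y'$ has a 5-edge, and we are done, or $m(x,x')=5$.

Let $m(x,x')=5$. Then $\{a,b,x,x'\}\subset N$ is not elliptic. Thus $L=\lambda(N)$ contains $a$ and $b$, so it is branched. By the choice of $\lambda$, the set $N$ contains no unbranched Lannér set.

Suppose that $x'$ has a neighbour $w$ in $V'$. Since $L$ is a tree, $w\ne a,b$, and therefore $w$ is not joined to $x$. The set $\{a,x,x',w\}\subset N$ is a 4-cycle or a path with middle label 5. It is non-elliptic and unbranched, a contradiction. Hence $Y'=\{x'\}$.

*The case when $L$ is a cycle and $N$ is not elliptic.* Here $L-x$ is a path from $a$ to $b$ which contains $x'$ and a non-simple edge. So $Y'$ contains $x'$ and both components of $Y-x$. Thus $Y'$ is large, and by (E3) it has type $B$. Its 4-edge contains a leaf of $Y'$ and lies on the path $L-x$. This leaf must be $a$ or $b$. But then the 4-edge is $aa_2$ or $bb_2$, and these edges are simple. So this case does not occur.

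*The case when $L$ is a cycle and $N$ is elliptic.* By (2-2-2), $L$ is a 5-cycle $x,a,v,w,x'$. The diagram $N$ is connected and branched at $x$. By (E1), the edges $xa$, $xx'$ and $x'w$ are simple. Hence the 4-edge of $L$ is $av$ or $vw$, and it lies in $Y$. So $Y$ is a path, $v=a_2$ and $w=a_3$. Then $a_3$ is joined to $x'$, contrary to (2-2-1). So this case does not occur either. ∎

### 3.2. Long charges

**Lemma 3.2.1.** *Let $x\in Y$, and assume that $(V,x)$ has a long charge, of reach $r$. Then one of the cases (a), (b), (c) holds.*

*(a) The only neighbour of $x'$ in $V$ is a leaf $\ell$ of $Y$, and $m(x',\ell)=5$. The edge of $Y$ at $\ell$ is simple. Either $x=\ell$, or $x$ is the neighbour of $\ell$ in $Y$. In the second case $x$ has degree 2 and $r=2$.*

*(b) The node $x$ is a leaf of $Y$. The neighbours of $x'$ in $V$ are $x$ and an isolated node $w$ of $V$, with $m(x',x)=3$ and $m(x',w)=5$. Here $r=2$.*

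*(c) $Y$ has type $E_7$ or $E_8$, and $x$ is the end of its two-node arm. The neighbours of $x'$ in $V$ are $x$ and the one-node arm $w$, with $m(x',x)=4$ and $m(x',w)=3$. Here $r=2$.*

*Proof.* We use the notation of Lemma 2.2.1 for the quadrangle $K$ which makes the charge. The node $p_2$ belongs to $L$ but not to $N$. Hence we are in case (R2), and $N$ is elliptic. Since $d\ge3$, the edge $p_1p_2$ is simple by (E3). By (2-2-2) there are two possibilities for $L$.

*Suppose that $L$ is a 5-cycle $x,p_1,p_2,w,x'$.* The node $p_3$ is not joined to $x'$, so $p_3\ne w$. Thus $p_2$ has three neighbours $p_1,w,p_3$, and it is a branch node of both $Y$ and $Y'$. By (E1) and Lemma 1.2.1, the 4-edge of $L$ is $xx'$.

The connected elliptic diagram $N$ contains $\{p_1,x,x',w\}=F_4$, so it equals this set. Hence $x$ is a leaf of $Y$, and the only neighbours of $x'$ in $V$ are $x$ and $w$. If $w$ had a neighbour $v\ne p_2$ in $V$, then $v,w,x',x,p_1$ would form the affine diagram $[3,3,4,3]$, contrary to (M1). So $Y$ has arms $\{p_1,x\}$ and $\{w\}$, and we get (c).

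*Suppose that $L$ is a tree.* It has a 5-edge, and this edge is not in $Y$.

We claim that the path from $x$ to $x'$ in $L$ does not pass through $p_1$. If it did, then $x$ and $x'$ would not be joined, and the 5-edge would lie in $Y'$ by Lemma 1.2.1. So $Y'$ would be small. On the other hand, $Y'$ would contain $p_1$, and hence $p_2,\dots,p_d=y$. The corner $(V',\{x',y\})$ of $K$ would then be near. This proves the claim.

Therefore the edge $xp_1$ divides $L$ into a part $L_0$ containing $x,x'$ and a part $L_1$ containing $p_1,p_2$. The set $L_1+x$ lies in $Y$, so the 5-edge lies in $L_0$.

If $L_0=\{x,x'\}$, then $m(x,x')=5$. By (E2), $N=\{x',x,p_1\}=H_3$. This is (a) with $x=\ell$.

Otherwise $L_0$ has three nodes and $L_1=\{p_1,p_2\}$, so $r=2$. The leaf $p_2$ of $L$ is attached by a simple edge to a node of degree 2. By Table 1, $L$ is a path
$$e_1,\ e_2,\ x,\ p_1,\ p_2$$
of type $[5,3,3,3]$, with $x'\in\{e_1,e_2\}$. The connected elliptic diagram $N$ contains $\{e_1,e_2,x,p_1\}=H_4$, so it equals this set.

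Let $w$ be the node of $\{e_1,e_2\}$ different from $x'$. Suppose that $w$ has a neighbour $v\in V\setminus L$. Then $v\in K$ by (2-2-1), and $\{v,e_1,e_2,x\}$ is not elliptic by (E2). This contradicts the choice of $L$ of least order in (R2). So $w$ has no such neighbour. If $x'=e_1$, we get (a) with $\ell=e_2$. If $x'=e_2$, we get (b). ∎

The three cases are distinguished by the edges between $x'$ and $V$.

We call $(V,x)$ *exceptional* if $Y$, $x$ and $x'$ are arranged as in (c), whether or not $(V,x)$ is charged. Then $(V',x')$ is exceptional too, and by Lemma 3.2.1 all charges on these two marked chambers have reach at most 2.

By (2-2-1) and (2-2-4), these charges can come only from the first three nodes of the longest arm. These nodes are at distances 3, 4, 5 both from $x$ in $V$ and from $x'$ in $V'$. Each of them defines the same polygon with $x$ as with $x'$, and this polygon charges at most one of the two marked chambers. Therefore
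$$c(V,x)+c(V',x')\le 1+1+\tfrac12 .$$
From now on we replace both numbers by their mean. This does not affect (2-2-3), and it gives

$$c(V,x)\le \tfrac54=u(x)+\tfrac14\qquad\text{if }(V,x)\text{ is exceptional.} \tag{3-2-1}$$

### 3.3. Basic Theorem

For $x\in Y$, define the *excess*
$$e(x)=c(V,x)-u(x)-g(V',x').$$

**Lemma 3.3.1.** *For every large component $Y$ we have $\sum_{x\in Y}e(x)\le 1/4$.*

*Proof.* At most one node of $Y$ is exceptional, and its excess is at most $1/4$ by (3-2-1). A node which is not exceptional and has no long charge has excess at most 0, by Lemma 3.1.1.

Divide $Y$ into classes $Y_z$, where $Y_z$ consists of the nodes whose opposite node is $z$. It remains to prove that $\sum_{x\in Y_z}e(x)\le0$ when some node of $Y_z$ has a long charge of type (a) or (b). Such a class has no exceptional node, since $z$ is not joined to $V$ by a 4-edge. So it is enough to find a subset of $Y_z$ which contains all its nodes with long charges and has total excess at most 0.

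In both cases $z$ is joined to exactly one node of $Y$, which is a leaf $\ell_0$. Let $\beta$ be the distance from $\ell_0$ to the branch node, with $\beta=\infty$ if $Y$ is a path. For $j\le\min(\beta,3)$, let $\ell_j$ be the unique node at distance $j$ from $\ell_0$. Let $\nu_j$ be the number of nodes of $Y$ at distance $j$ from $\ell_0$. From the list in (E3) we see that among $\nu_3,\nu_4,\dots$ at most one number equals 2 and the others are at most 1.

*Type (b).* Only $\ell_0$ can have long charges, and they have reach 2. By (2-2-4),
$$c(V,\ell_0)\le\nu_3+\nu_4+\tfrac12\nu_5\le\tfrac72.$$
The component of $z$ in $V-\ell_0+z$ is $\{w,z\}=I_2(5)$. So $e(\ell_0)\le \frac72-\frac12-2=1$.

The set $V-\ell_1+z$ is elliptic, and the component of $z$ in it is $\{w,z,\ell_0\}=H_3$. By Lemma 1.2.1, $\ell_1\in Y_z$. Only one component of $Y-\ell_1$ has more than two nodes. By Lemma 3.1.1(i) and Table 2, $e(\ell_1)\le-3/2$. Hence $e(\ell_0)+e(\ell_1)<0$.

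*Type (a).* For $0\le j\le\min(\beta,3)$, the set $V-\ell_j+z$ is elliptic. The component of $z$ in it is $\{z,\ell_0,\dots,\ell_{j-1}\}$, which has type $A_1$, $I_2(5)$, $H_3$, $H_4$ for $j=0,1,2,3$. By Lemma 1.2.1, all these nodes $\ell_j$ belong to $Y_z$. The surpluses subtracted in their excesses are $\frac52$, $2$, $\frac32$, $\frac34$ respectively.

If $\beta\ge3$, the link of the polygon $V-\ell_0-\ell_3$ is the triangle $\ell_0,\ell_3,z$. So no charge on $\ell_0$ comes from $\ell_3$, and none on $\ell_3$ comes from $\ell_0$.

Within $Y_z$, long charges can occur only on $\ell_0$, with reach at most 3, and, when $\beta\ge2$, on $\ell_1$, with reach 2. For each of the other nodes $\ell_j$, all charges come from one component of $Y-\ell_j$. This follows from (E1) if $\ell_j$ is the branch node. Otherwise $j=2$ or $3$, and no charge comes from the side of $\ell_0$. By Lemma 3.1.1(i), these nodes satisfy $c(V,\ell_j)\le u(\ell_j)$.

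We now apply (2-2-4) to $\ell_0$ and $\ell_1$.

Let $\beta=1$. If $Y$ has type $D$, then $\nu_j\le1$ for $j\ge3$. If $Y$ has type $E$, then at most four nodes are at distance at least 3 from $\ell_0$. In both cases $c(V,\ell_0)\le 9/2$. Hence
$$e(\ell_0)+e(\ell_1)\le\left(\tfrac92-\tfrac12\right)-\left(\tfrac52+2\right)<0.$$

Let $\beta=2$. Then $Y$ is $E_7$ or $E_8$, and $u(\ell_0)=1$. At most five nodes are at distance at least 3 from $\ell_0$, so $c(V,\ell_0)\le5$. Also $c(V,\ell_1)\le\nu_4+\nu_5+\frac12\nu_6\le\frac52$. Hence
$$\sum_{j=0}^2e(\ell_j)\le(5-1)+\left(\tfrac52-\tfrac12\right)-\left(\tfrac52+2+\tfrac32\right)=0.$$

Let $\beta\ge3$. Then $c(V,\ell_0)\le\nu_4+\nu_5+\nu_6+\frac12\nu_7$. This sum equals 4 for $D_8$, $D_9$ and $E_8$, and is at most $7/2$ for all other $Y$. Also $c(V,\ell_1)\le\nu_4+\nu_5+\frac12\nu_6\le\frac72$. Hence
$$\sum_{j=0}^3e(\ell_j)\le\left(4-\tfrac12\right)+\left(\tfrac72-\tfrac12\right)-\left(\tfrac52+2+\tfrac32+\tfrac34\right)<0.$$
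This proves the lemma. ∎

**Basic Theorem 3.3.2.** *Let $(W,S)$ be a Coxeter system with $W$ hyperbolic, whose nerve satisfies (P). Then the numbers $f$, $t$, $q$ of chambers, triangles and quadrangles satisfy*
$$2t+q\le\tfrac52\,nf.$$

*Proof.* Since $(V,x)\mapsto(V',x')$ is an involution, the sums of $g(V,x)$ and of $g(V',x')$ over all marked chambers are equal. So (2-2-3) can be written as
$$2t+q\le\sum_V\sum_{Y}\Big(\sigma(Y)+\sum_{x\in Y}\big(c(V,x)+g(V,x)-g(V',x')\big)\Big),$$
where $Y$ runs through all components of $V$.

If $Y$ is small, then $c(V,x)=0$ for $x\in Y$, and the term of $Y$ is at most $\frac52|Y|$ by (2-3-1). If $Y$ is large, then $g(V,x)=0$ for $x\in Y$. By (3-1) and Lemma 3.3.1, the term of $Y$ is then at most $\frac52|Y|-\frac12+\frac14$. Thus each chamber contributes at most $\frac52n$. ∎

## 4. Application to Poincaré duality groups

### 4.1. Reminder on homology spheres

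A finite simplicial complex of dimension $n-1$ is a *homology manifold* if the link of every non-empty face $T$ has the rational homology of $S^{n-1-|T|}$. It is a *homology sphere* if this holds for $T=\emptyset$ too. For $n\ge3$, such a complex is pure, and its faces with $n-2$ vertices have cycles as links. So $f$, $t$, $q$ are defined as in Sect. 1.2.

The next statement is Nikulin's inequality [N1], in the form used in [V] and [JS]. We include the short proof.

**Lemma 4.1.1.** *A homology $(n-1)$-sphere with $n\ge3$ satisfies*
$$2t+q>\frac{n(n-6)}8\,f.$$

*Proof.* Its $h$-vector satisfies $h_j=h_{n-j}\ge0$ and $h_0=1$ (see [St, Ch. II]). We have $f=\sum_jh_j$. The number of faces with $n-2$ vertices is
$$p=\sum_j\binom{n-j}2h_j=\frac12\sum_j\left(\frac{n(n-2)}4+\Big(j-\frac n2\Big)^2\right)h_j>\frac{n(n-2)}8\,f.$$
The lengths of their links add up to $\binom n2f$. Summing $5-(\text{length})$ over these links, we get
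$$2t+q\ge5p-\binom n2f>\frac{n(n-6)}8\,f.\qquad ∎$$

We also use the following theorem of Davis [D1] (see also [D2, Sect. 10.9]). A Coxeter group is a virtual Poincaré duality group of dimension $n$ if and only if it is a product $W_0\times W_1$ of standard subgroups, where $W_1$ is finite and the nerve of $W_0$ is a generalized homology $(n-1)$-sphere over $\mathbb Z$. Such a nerve is a homology sphere in the sense above.

### 4.2. Bounds for the dimension

**Theorem 4.2.1.** *Let $(W,S)$ be a Coxeter system with $W$ hyperbolic, and let its nerve $\Delta$ have dimension $n-1$.*

*(1) If $\Delta$ is a homology sphere, then $n\le25$.*

*(2) If $\Delta$ is a homology manifold, then $n\le26$.*

*Proof.* We may assume that $n\ge4$. Then (P) holds.

In case (1), Lemma 4.1.1 and Basic Theorem 3.3.2 give $(n-6)/8<5/2$. Thus $n<26$.

In case (2), apply Lemma 4.1.1 to the link of every vertex of $\Delta$ and add the results. Each chamber is counted $n$ times and each polygon $n-2$ times. So
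$$(n-2)(2t+q)>\frac{(n-1)(n-7)}8\,nf.$$
By Basic Theorem 3.3.2, $(n-1)(n-7)<20(n-2)$. This is false for $n\ge27$. ∎

*Proof of Theorem 0.1.* Write $W=W_0\times W_1$ as in the theorem of Davis. The subgroup $W_0$ has finite index, so it is hyperbolic. Apply Theorem 4.2.1(1) to $W_0$. ∎

*Proof of Theorem 0.1′.* The group $W$ has a torsion-free subgroup $\Gamma$ of finite index. In case (i), $\Gamma$ is a Poincaré duality group of dimension $n$ by Bestvina and Mess [BM]. In cases (ii) and (iii), $\Gamma$ is the fundamental group of a closed aspherical $n$-manifold, so the same conclusion holds. The group $W$ is hyperbolic in case (ii) because the curvature is negative and the action is cocompact. In case (iii) it is hyperbolic by Benoist [B]. Now Theorem 0.1 applies. ∎

## 5. Concluding remarks

Dimension 8 occurs. Bugaenko [Bu] constructed a compact Coxeter polytope in $\mathbb H^8$. A simple abstract example (compare [LM]) is the path
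$$[5,3,3,3,3,3,3,3,5]$$
with ten nodes. It has no affine subdiagram. Its only Lannér sets are its two halves, which are joined by an edge. So the group is hyperbolic, and its nerve is the join of the boundaries of two 4-simplices.

In this example $n=8$, $f=25$ and $t=q=100$, so $2t+q=\frac32nf$. Hence the constant $5/2$ in Basic Theorem 3.3.2 cannot be replaced by a number smaller than $3/2$. The constant $3/2$ would give $n\le17$.

We do not know whether there is a hyperbolic Coxeter group which is a virtual Poincaré duality group of dimension $n$ with $9\le n\le25$.
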